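\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ui}{^{(1)}}
\newcommand{\ut}{^{(2)}}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\JJ}{\mathcal J}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\bW}{\mathbf W}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{Exact error rates and Gaussian fluctuations for\\
Markov population processes leaving a boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A density dependent Markov population process of size $N$, started with a few
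invaders near an unstable boundary equilibrium, follows a randomly delayed
solution of its deterministic equations if the invasion succeeds. Barbour,
Hamza, Kaspi and Klebaner (2015) proved this with an error $O(N^{-\gamma})$,
for an unspecified $\gamma>0$. Under the same assumptions, we find the exact
order of the error made by the best delay, in every model. Apart from the
initial displacement and from logarithmic factors, which we identify, it is
$N^{-\min\{1/2,\,1-\beta'/\beta\}}$, where $\beta$ is the growth rate of the
invaders and $\beta'$ is the next largest real part of an eigenvalue of their
mean matrix. We then show that a random initial condition, read off from the
approximating branching process, restores the exponent $1/2$ in every model,
that no deterministic solution achieves a smaller order of error, and that the
normalized error has a Gaussian limit. The couplings used keep the invaders
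identical to the branching process up to any prescribed size $o(N^{2/3})$.
\end{abstract}

\section{Introduction}\label{intro}

Consider a species that colonizes two patches, each with room for about $N$
individuals. When there are $X_i$ individuals in patch $i$, each of them gives
birth at rate $2$, dies at rate $1+X_i/N$, and moves to the other patch at rate
$\mu>0$. A colony founded by one individual either dies out quickly, or fills
both patches after a time of about $\log N$. In the second case, both densities
$X_i/N$ are close to the logistic curve $t\mapsto(1+2e^{\theta-t})^{-1}$, for a
random delay $\theta$ that records the fortunes of the first few generations.
We shall see that, for the best choice of $\theta$, the error is of exact order
\begin{equation}\label{patch}
 N^{-1/2}\ \text{ if }\mu>\tfrac14,\qquad
 (\log N/N)^{1/2}\ \text{ if }\mu=\tfrac14,\qquad
 N^{-2\mu}\ \text{ if }\mu<\tfrac14 .
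\end{equation}
When migration is slow, an early imbalance between the patches is not forgotten
quickly enough. If this imbalance is put into the initial condition of the
deterministic equations, the error returns to order $N^{-1/2}$ for every $\mu$,
and is asymptotically Gaussian.

Our purpose is to prove such statements in general. Let $X_N$ be a Markov chain
on $\mathbb Z_+^d$ with transitions
\[
 X\to X+J\quad\text{at rate }Ng^J(X/N),\qquad J\in\JJ,
\]
where $\JJ\subset\mathbb Z^d$ is finite, and write $x_N:=X_N/N$. The associated
deterministic equations are
\begin{equation}\label{ode}
 \dot\xi=F(\xi),\qquad F(x):=\sum_{J\in\JJ}Jg^J(x).
\end{equation}
On bounded time intervals, $x_N$ differs from a solution of \eqref{ode} by
$N^{-1/2}$ times an asymptotically Gaussian process (Kurtz 1970, 1971). An
invasion takes a time of order $\log N$, and so is not covered by these
theorems. Whittle (1955) and Kendall (1956) proposed describing it by a
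branching process followed by a deterministic curve. For epidemics, exact
couplings with a branching process were given by Ball \& Donnelly (1995), up to
sizes $o(N^{1/2})$, and by Barbour \& Utev (2004), up to sizes $o(N^{2/3})$.
The general result is Theorem~1.1 of Barbour, Hamza, Kaspi \& Klebaner (2015),
referred to below as BHKK. It gives an exact coupling up to size $N^{7/12}$,
followed by a delayed deterministic approximation with error $O(N^{-\gamma})$.
Their proof yields some $\gamma<1/12$, and they show by example that no one
value of $\gamma$ serves for all models.

Sharper results are available in low dimensions. Barbour, Chigansky \&
Klebaner (2016) expressed the delay, for one type, as a random initial
condition. Bansaye, Erny \& M\'el\'eard (2024) treated one resident and one
invading type. They showed that the ratio of the number of invaders to the
branching process stays near $1$ up to sizes $o(N/\log N)$ or $o(N/\log^2N)$,
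according to the stability of the residents. The most accurate approximation
that we know of is that of Bauman, Chigansky \& Klebaner (2024), who obtained
an error $O_P(N^{-1/2}\log N)$ for a single type model in discrete time, under
monotonicity conditions. They asked whether the logarithm can be avoided, and
whether there is a central limit theorem. The case $d=1$ of our results answers
the continuous time versions of both questions affirmatively, using a different
coupling; we do not treat discrete time. For the computation of the
distribution of the delay, see Morris, Maclean \& Black (2024).

The obstacle to a sharp bound is that discrepancies between $X_N$ and the
branching process can accumulate throughout the long period of escape. For
instance, the fluctuations of the residents continually perturb the growth rate
of the invaders. We therefore do not drive the two processes by the same noise
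throughout. We keep them identical until there are nearly $N^{2/3}$ invaders.
For each process, the part of the remaining noise that is significantly
amplified is then very close to a finite dimensional Gaussian vector. This
vector is much more spread out than all the discrepancies together, so that they
can be cancelled by coupling the two vectors suitably.

\subsection{Assumptions}\label{assumptions}

We work under the assumptions of BHKK. Vectors are split as $x=(x\ui,x\ut)$,
with $d_1\ge0$ resident and $d_2\ge1$ invader coordinates, and
$x_0=(x_0\ui,0)$ is a fixed point of $\R_+^d$. Let
$\JJ_2:=\{J:J\ut\ne0\}$ and $\JJ_1:=\JJ\setminus\JJ_2$.

\begin{itemize}
\item[(A1)] The $g^J$ are continuously differentiable. For $J\in\JJ_2$, we have
$g^J(x)=\bar g^J(x)x_{i(J)}$ for some $i(J)>d_1$, where $\bar g^J$ is Lipschitz
near $x_0$ and $\bar g^J(x_0)>0$. Also $J_{i(J)}\ge-1$, and $J_i\ge0$ for the
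other $i>d_1$.
\item[(A2)] $F(x)=(A(x)x\ut+c(x\ui),\,B(x)x\ut)$, with $A$, $B$ and $c$
continuously differentiable and $c(x_0\ui)=0$. The matrix $C:=Dc(x_0\ui)$
satisfies $\sup_{t\ge0}\|e^{Ct}\|<\infty$, and
$\|Dc(x_0\ui+y)-C\|=O(|y|)$ as $y\to0$.
\item[(A3)] $B_0:=B(x_0)$ is irreducible, and its Perron root $\beta$ is
positive.
\item[(A4)] $Nx_N\ut(0)=Z_0\ne0$ is fixed, and $y_N:=x_N\ui(0)-x_0\ui$
satisfies $|y_N|\le N^{-5/12}$.
\end{itemize}

The Lipschitz condition in (A1) is used in BHKK in the proof of their branching
approximation. Our initial conditions may lie slightly outside $\R_+^d$. We
therefore extend $A$, $B$ and $c$ to the whole space, retaining (A2), by the
rule $f(-a):=3f(a)-2f(2a)$ in each coordinate in turn.

Let $Z$ be the Markov branching process with $Z(0)=Z_0$ that jumps by $J\ut$ at
rate $\bar g^J(x_0)Z_{i(J)}$, $J\in\JJ_2$. Its drift is $B_0Z$. Let $u$ and $v$
be the positive vectors with $B_0u=\beta u$, $v^TB_0=\beta v^T$ and
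$\mathbf 1^Tu=v^Tu=1$. Then $e^{-\beta t}Z(t)\to Wu$ a.s., and $W>0$ a.s.\ on
the event of survival (Athreya \& Ney 1972, Chapter V.7). On this event, we set
\[
 \sigma_N:=\beta^{-1}\log(N/W).
\]

Let $P_+$ and $P_0$ be the spectral projections of $B_0$ for the eigenvalues
with real part greater than $\beta/2$ and equal to $\beta/2$, respectively.
Write $P:=P_++P_0$, and let $E$ be the range of $P$. The martingale
$M_Z(t):=Z(t)-Z_0-\int_0^tB_0Z(r)\,dr$ has expected quadratic variation growing
at rate $O(e^{\beta t})$. Hence the martingale $e^{-B_0t}P_+Z(t)$ is bounded in
$L^2$, and has a limit $\bW_+$, with $v^T\bW_+=W$. Our random initial condition
is
\begin{equation}\label{WN}
 \bW_N:=\bW_++e^{-B_0\sigma_N}P_0Z(\sigma_N).
\end{equation}
It does not depend on $N$ unless some eigenvalue has real part exactly
$\beta/2$.

Let $\beta'$ be the largest real part of an eigenvalue of $B_0$ other than
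$\beta$, with $\beta':=-\infty$ if $d_2=1$. Let $k$ be the size of the largest
Jordan block among the eigenvalues with real part $\beta'$, and define
\[
 r_N:=\begin{cases}
 0,&\beta'<\beta/2;\\
 N^{-1/2}(\log N)^{k-1/2},&\beta'=\beta/2;\\
 N^{\beta'/\beta-1}(\log N)^{k-1},&\beta'>\beta/2.
 \end{cases}
\]
The noise in the residents at equilibrium has covariance
$\Sigma_0:=\sum_JJ\ui(J\ui)^Tg^J(x_0)$. Its effect over a time of order
$\log N$ is measured by
\[
 q_N:=\begin{cases}
 1,&\text{if $\Sigma_0=0$ or $d_1=0$ (the \emph{quiet} case)};\\
 (\log\log N)^{1/2},&\text{if $\Sigma_0\neq0$ and $e^{Ct}\Sigma_0\to0$ as
   $t\to\infty$ (the \emph{damped} case)};\\
 (\log N)^{1/2},&\text{otherwise (the \emph{undamped} case)}.
 \end{cases}
\]
Finally, let $L:=DF(x_0)$, and let $\hat u$ satisfy $L\hat u=\beta\hat u$ and
$\hat u\ut=u$. By Lemma~\ref{phi}, there is a unique solution $\phi$ of
\eqref{ode} with $e^{-\beta t}(\phi(t)-x_0)\to\hat u$ as $t\to-\infty$. We fix
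any $T\in\R$ such that $\phi$ exists on $(-\infty,T]$.

\subsection{Main results}\label{results}

Let $\zeta_N$ be the solution of \eqref{ode} with
\[
 \zeta_N(0)=(x_N\ui(0),\,N^{-1}\bW_N).
\]
It starts from the same point as $x_N$, except that $Z_0$ is replaced by
$\bW_N$. We write $a_N\asymp_Pb_N$ if both $a_N=O_P(b_N)$ and $b_N=O_P(a_N)$.

\begin{thm}\label{main}
Assume {\rm(A1)--(A4)}, and let $n_N=o(N^{2/3})$. For each $N$, the processes
$X_N$ and $Z$ can be coupled so that the following statements hold, the last two
conditionally on $\{W>0\}$.
\begin{itemize}
\item[\rm(i)] With probability tending to $1$, $Nx_N\ut(t)=Z(t)$ for all
$t\le\inf\{r:v^TZ(r)\ge n_N\}$.
\item[\rm(ii)] With the infimum taken over all solutions $\xi$ of \eqref{ode},
\[
 \sup_{0\le t\le\sigma_N+T}|x_N(t)-\zeta_N(t)|
 \ \asymp_P\ \inf_\xi\sup_{0\le t\le\sigma_N+T}|x_N(t)-\xi(t)|
 \ \asymp_P\ q_NN^{-1/2}.
\]
\item[\rm(iii)] Let $q_N':=q_N$ in the undamped case, and $q_N':=1$ otherwise.
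Then
\[
 \bigl(W,\ (\sqrt N/q_N')\,(x_N-\zeta_N)(\sigma_N+\cdot)\bigr)\ \to_d\ (W,U),
\]
for the topology of uniform convergence on compact subsets of $(-\infty,T]$.
Here $U$ is a non-zero, continuous, centred Gaussian process, independent of
$W$, and given by \eqref{Udef}. In the quiet and damped cases,
\begin{equation}\label{Usde}
 dU(t)=DF(\phi(t))U(t)\,dt+\sum_{J\in\JJ}J\sqrt{g^J(\phi(t))}\,d\BB^J(t),
\end{equation}
for independent two-sided Brownian motions $\BB^J$. In the undamped case,
$\dot U=DF(\phi)U$.
\end{itemize}
\end{thm}

Equation \eqref{Usde} is Kurtz's diffusion approximation, run from time
$-\infty$. Which of its solutions appears depends on the coupling, and ours
depends on $T$. The factor $q_N$ comes only from the largest fluctuation of the
residents while they wait to be invaded. In the damped case, (iii) shows that it
is absent on bounded intervals around $\sigma_N$. The range in (i) cannot be
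enlarged in general, by an example in the appendix of BHKK (arXiv version).

The second theorem describes what can be achieved by a delay alone. For
$\theta\ge-T$, let
\[
 e_N(\theta):=\sup_{0\le t\le\theta+T}|x_N(t)-\phi(t-\theta)|.
\]

\begin{thm}\label{shift}
Assume {\rm(A1)--(A4)}, and let $n_N=o(N^{2/3})$. There is a coupling
satisfying Theorem~\ref{main}{\rm(i)} for which, conditionally on $\{W>0\}$,
\[
 e_N(\sigma_N)\ \asymp_P\ \inf_\theta e_N(\theta)
 \ \asymp_P\ r_N+q_NN^{-1/2}+|y_N|.
\]
If $y_N=0$, it is the same coupling as in Theorem~\ref{main}.
\end{thm}

Since $\inf_\theta e_N(\theta)$ is a function of $x_N$ alone, no other coupling
can improve on this order. The lower bounds need no non-degeneracy condition.
The threshold $\beta/2$ and the powers of $\log N$ in $r_N$ are those of the
classical fluctuation theory for $Z$ (Athreya 1969, Janson 2004). Exponents given
by ratios of eigenvalues also govern the exit of a small noise diffusion from an
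unstable point (Bakhtin 2011).

For comparison with earlier work, we record two consequences. Let $\xi_N$ solve
\eqref{ode} with $\xi_N(0)=x_N(0)$ and, following BHKK, define
\[
 \tau_{N*}:=\inf\{t:Nv^Tx_N\ut(t)\ge N^{7/12}+v^TZ_0\},\qquad
 t_{N*}:=\beta^{-1}\log(N^{7/12}/v^TZ_0).
\]

\begin{cor}\label{cor}
In the coupling of Theorem~\ref{shift}, conditionally on $\{W>0\}$:
\begin{itemize}
\item[\rm(a)] for every $\gamma<\min\{7/24,\,1-\beta'/\beta\}$,
\[
 \sup_{0\le t\le\frac5{12}\beta^{-1}\log N+T}
 |x_N(\tau_{N*}+t)-\xi_N(t_{N*}+t)|=o_P(N^{-\gamma});
\]
\item[\rm(b)] for every $n_N'=o(N)$, $|Nx_N\ut(t)-Z(t)|/|Z(t)|\to0$ in
probability, uniformly in $t\le\beta^{-1}\log n_N'$.
\end{itemize}
\end{cor}

Part (a) is the bound of BHKK with an explicit exponent; the number $7/24$ enters
because their delay is measured at $\tau_{N*}$. Part (b) extends the range of
the ratio approximation of Bansaye, Erny \& M\'el\'eard (2024) to all sizes
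$o(N)$, for any number of types.

Section~\ref{det} collects deterministic estimates. The coupling is constructed
in Sections \ref{branch} and~\ref{match}. The upper bound and the limit in
Theorem~\ref{main} are proved in Section~\ref{growth}, and the lower bound and
Theorem~\ref{shift} in Section~\ref{lower}. The deterministic lemmas and the
corollary are proved in the appendix.

\subsection{Examples}\label{examples}

The two patch model has $d_1=0$, $\beta=1$, $\beta'=1-2\mu$ and $k=1$, so that
Theorem~\ref{shift} gives \eqref{patch}. Its matrix $B_0$ is the one that BHKK
use to rule out a universal exponent.

The Markovian SIR and SEIR epidemics, started with a fixed number of cases in an
otherwise susceptible population of size $N$, are quiet, with $\beta'<0$ and
$y_N=O(1/N)$. The delayed epidemic curve thus has an error of exact order
$N^{-1/2}$ over the whole of $[0,\sigma_N+T]$.

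The `bare bones' competition model of BHKK has $d_1=d_2=1$ and is damped. Here
$\bW_N=W$. The error $x_N-\zeta_N$ is of order $(\log\log N/N)^{1/2}$ over
$[0,\sigma_N+T]$, and is asymptotically $N^{-1/2}U$ around $\sigma_N$.

\section{The deterministic solutions}\label{det}

We begin with two reductions. First, we move the origin to $x_0$. Secondly, we
multiply $F$ and all the $g^J$ by a smooth, non-negative function of compact
support, equal to $1$ in a neighbourhood of $\{0\}\cup\phi((-\infty,T])$. The
original and modified processes can be taken to agree until they leave this
neighbourhood. Our estimates show that, with probability tending to $1$, neither
$x_N$ nor $\zeta_N$ does so in the time intervals concerned. It is thus enough
to treat the modified model. In it, all paths are uniformly bounded, and the
$g^J$ are bounded and Lipschitz; outside the orthant, we evaluate $g^J$ at the
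nearest point of the orthant.

The letter $K$ denotes positive constants, and $\ell$ denotes quantities of the
form $K(\log N)^K$. Both may change from line to line, and $N$ is always taken to
be large. Fix $n=n(N)$ such that
\[
 N^{2/3}/\log N\le n=o(N^{2/3}),\qquad n_N=o(n),
\]
and define
\[
 s:=\beta^{-1}\log n,\qquad t_N:=\beta^{-1}\log N,\qquad
 \rho(t):=e^{\beta t}/N,\qquad \delta:=N^{-5/12}.
\]
Thus $\ell\delta=o(\rho(s))$ and $\sqrt n\,\rho(s)\to0$.

Write $R(x):=F(x)-Lx$. By (A2),
\begin{equation}\label{Rbd}
 R(0)=0,\qquad\|DR(x)\|\le K|x|,\qquad R\ut(x)=(B(x)-B_0)x\ut,
\end{equation}
and $DB$ is bounded and uniformly continuous. The matrix $L$ is block
triangular, with $\beta$ as a simple dominant eigenvalue, so that, for $t\ge0$,
\begin{equation}\label{Lbd}
 \|e^{Lt}\|\le Ke^{\beta t},\qquad e^{Lt}(y,0)=(e^{Ct}y,0),\qquad
 (e^{Lt}x)\ut=e^{B_0t}x\ut .
\end{equation}
Let $\Pi$ be the spectral projection of $L$ for the eigenvalues with real part
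at least $\beta/2$, and let $\Pi_1x:=(v^Tx\ut)\hat u$ be that for $\beta$. The
map $x\mapsto x\ut$ is an isomorphism from the range of $\Pi$ to $E$. Its
inverse $\iota$ satisfies $L\iota=\iota B_0$ and $\Pi x=\iota Px\ut$, and
\begin{equation}\label{iota}
 e^{Lt}(0,w)=\iota e^{B_0t}w-(e^{Ct}(\iota w)\ui,0),\qquad w\in E.
\end{equation}
Choose $0<\alpha<\beta/2<\alpha_1<\beta$ so that no eigenvalue of $L$ has real
part in $[\alpha,\beta/2)\cup[\alpha_1,\beta)$. Then, for $t\ge0$,
\begin{equation}\label{spec}
 \|e^{Lt}(I-\Pi)\|\le Ke^{\alpha t},\quad
 \|e^{Lt}(I-\Pi_1)\|\le Ke^{\alpha_1t},\quad
 \|e^{-Lt}\Pi\|\le K(1+t)^de^{-\beta t/2}.
\end{equation}
These bounds remain true if $\alpha$ and $\alpha_1$ are slightly reduced, and
they also hold with $B_0,P,uv^T$ in place of $L,\Pi,\Pi_1$. In particular,
\begin{equation}\label{intE}
 \int_{-\infty}^t|e^{B_0r}w|\,dr\le K|e^{B_0t}w|,\qquad w\in E,\ t\in\R.
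\end{equation}

The following four lemmas are proved in Appendix~\ref{appA}.

\begin{lem}\label{gron}
Suppose that $f$ and $\eta$ are bounded on $[t_0,T+1]$, and that
\[
 f(t)=\eta(t)+\int_{t_0}^te^{L(t-r)}\psi(r)\,dr,\qquad
 |\psi(t)|\le K_0e^{\beta t}|f(t)|.
\]
Then $|f(t)-\eta(t)|\le Ke^{\beta t}\int_{t_0}^t|\eta(r)|\,dr$, where $K$ depends
on $K_0$ and $T$, but not on $t_0$.
\end{lem}

By \eqref{Rbd}, the condition on $\psi$ holds if $f=x-x'$ and
$\psi=R(x)-R(x')$, for two paths that are both $O(e^{\beta t})$. The next lemma
supplies bounds of this kind.

\begin{lem}\label{apriori}
Let $\varrho\ge0$ and $0\le\delta'\le N^{-1/4}$. Suppose that a path $x$ on
$[0,2t_N]$ satisfies $|x|\le K_0$ and
\[
 |x\ut(t)|\le\varrho\exp\Bigl\{\beta t+K_0\int_0^t|x|\Bigr\},\qquad
 |x\ui(t)|\le\delta'+K_0\int_0^t(|x\ut|+|x|^2).
\]
Then $|x\ut(t)|\le K\varrho e^{\beta t}$ and
$|x(t)|\le K(\delta'+\varrho e^{\beta t})$. This applies to any solution $\xi$
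of \eqref{ode} with $|\xi(0)|\le KN^{-1/3}$, taking $\varrho=K|\xi\ut(0)|$ and
$\delta'=K|\xi\ui(0)|$, and then also
\begin{equation}\label{linerr}
 |\xi(t)-e^{Lt}\xi(0)|\le\ell(\delta'+\varrho e^{\beta t})^2,\qquad
 0\le t\le2t_N.
\end{equation}
\end{lem}

\begin{lem}\label{phi}
There is exactly one solution $\phi$ of \eqref{ode} with
$e^{-\beta t}\phi(t)\to\hat u$ as $t\to-\infty$, and
$|\phi(t)-e^{\beta t}\hat u|\le Ke^{2\beta t}$ for $t\le T+1$. If
$N^{-1}\le e^{\beta t_0}\le KN^{-1/3}$, and if $\xi$ is a solution, depending on
$N$, with $e^{-\beta t_0}\xi(t_0)\to\hat u$, then
\[
 \sup_{t_0\le t\le T+1}e^{-\beta t}|\xi(t)-\phi(t)|\to0.
\]
\end{lem}

We prove the two theorems together, taking $y:=y_N$ for Theorem~\ref{main} and
$y:=0$ for Theorem~\ref{shift}. For $w\in E$, let $\zeta_w$ be the solution of
\eqref{ode} with $\zeta_w(0)=(y,w/N)$.

\begin{lem}\label{zeta}
Let $w\in E$ satisfy $|w|\le\ell$ and $|v^Tw|\le K$. Then
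\begin{align}
 \sup_{0\le t\le s}|\zeta_w(t)-(e^{Ct}y,0)-N^{-1}\iota e^{B_0t}w|
   &\le\ell N^{-2/3},\label{z1}\\
 |\zeta_w\ut(s)-N^{-1}e^{B_0s}w|&\le K\rho(s)^2.\label{z2}
\end{align}
If $w'\in E$ and $|e^{B_0s}w'|\le\sqrt n$, then the derivative $\partial\zeta_w$
with respect to $w$ in the direction $w'$ satisfies
\begin{equation}\label{z3}
 |\partial\zeta_w(s)-N^{-1}\iota e^{B_0s}w'|\le\ell\delta\rho(s).
\end{equation}
\end{lem}

\section{The branching approximation}\label{branch}

From now on, inequalities between random quantities that involve $K$ or $\ell$
are understood \emph{in probability}. This means that, for each
$\varepsilon>0$, the constants can be chosen so that the inequality holds,
simultaneously for all the times indicated, with probability at least
$1-\varepsilon$ for all large $N$.

As in Kurtz (1978), we write
\begin{equation}\label{rep}
 x_N(t)=x_N(0)+\int_0^tF(x_N)\,dr+m_N(t),\qquad
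 m_N(t)=N^{-1/2}\sum_JJp^J(G^J(t)),
\end{equation}
where $G^J(t):=\int_0^tg^J(x_N)\,dr$ and
$p^J(a):=N^{-1/2}(\mathcal P^J(Na)-Na)$, for independent unit Poisson processes
$\mathcal P^J$. A unit Poisson process $\mathcal P$ and a standard Brownian
motion $\BB$ can be constructed so that
$\sup_{a\ge0}|\mathcal P(a)-a-\BB(a)|/\log(2+a)<\infty$ a.s.\ (Koml\'os, Major
\& Tusn\'ady 1975, 1976; see Ethier \& Kurtz 1986, Chapter~7.5). We can thus
take independent pairs $(p^J,b^J)$, with $b^J$ a standard Brownian motion, such
that
\begin{equation}\label{kmt}
 |p^J(a)-b^J(a)|\le\ell N^{-1/2},\qquad
 |b^J(a)-b^J(a')|\le\ell(|a-a'|^{1/2}+N^{-1/2}),
\end{equation}
for all $a,a'$ up to any fixed power of $N$. The second inequality follows from
the Gaussian tail bound, applied on a grid of mesh $1/N$.

\begin{lem}\label{stochbd}
For any initial state with $|x_N(0)|\le KN^{-1/3}$, and for $0\le t\le2t_N$,
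\[
 |x_N\ut(t)|\le K|x_N\ut(0)|e^{\beta t},\qquad
 |x_N(t)|\le K(\delta+|x_N\ui(0)|+|x_N\ut(0)|e^{\beta t}).
\]
\end{lem}

\begin{proof}
When $x\ut\ge0$, \eqref{Rbd} gives $v^TF\ut(x)\le(\beta+K|x|)v^Tx\ut$. Hence
$v^Tx_N\ut(t)\exp\{-\beta t-K\int_0^t|x_N|\}$ is a non-negative supermartingale.
The maximal inequality now gives the first integral condition of
Lemma~\ref{apriori}, with $\varrho=K|x_N\ut(0)|$. Next,
\begin{equation}\label{first}
 x_N\ui(t)=e^{Ct}x_N\ui(0)+\int_0^te^{C(t-r)}\{A(0)x_N\ut+R\ui(x_N)\}\,dr
 +\int_0^te^{C(t-r)}\,dm_N\ui .
\end{equation}
By \eqref{kmt}, $|m_N|\le\ell N^{-1/2}$, and integration by parts gives the same
bound for the last integral. So the second condition holds with
$\delta'=\delta+K|x_N\ui(0)|$.
\end{proof}

The fluctuations of the residents are described by the Ornstein--Uhlenbeck
process
\[
 Y(t):=\int_0^te^{C(t-r)}\,d\mathcal M(r),\qquad
 \mathcal M(t):=\sum_{J\in\JJ_1}J\ui b^J(g^J(0)t).
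\]
Let $Q$ be the spectral projection of $C$ for the eigenvalues on the imaginary
axis. By (A2), $e^{Ct}Q$ is a trigonometric polynomial, and $e^{Ct}(I-Q)$ decays
exponentially. The undamped case is that in which $Q\Sigma_0\ne0$. In that case,
Doob's inequality for the martingale $e^{-Ct}QY(t)$ gives $|QY|\le K\sqrt{t_N}$
on $[0,2t_N]$; otherwise, $QY=0$. Integrating by parts over unit intervals,
\[
 \sup_{t\le2t_N}|(I-Q)Y(t)|\le K\max_{j\le2t_N}\sup_{r\le1}
 |\mathcal M(j+r)-\mathcal M(j)|\le K\sqrt{\log t_N}.
\]
Since $Y=0$ in the quiet case, we have, in all cases,
\begin{equation}\label{Ybd}
 \sup_{t\le2t_N}|Y(t)|\le Kq_N .
\end{equation}

The next proposition summarizes the first phase. Its first part is a relative
entropy version of the likelihood ratio argument in BHKK.

\begin{prop}\label{phase1}
The processes can be coupled on $[0,s]$ so that $Z$ is independent of $Y$, and
so that $Nx_N\ut=Z$ on $[0,s]$ with probability tending to $1$. Furthermore, with
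$w_N:=e^{-B_0s}PZ(s)$, and for $0\le t\le s$,
\begin{gather}
 |Z(t)-e^{B_0t}w_N|\le\ell e^{\beta t/2},\label{Zw}\\
 |x_N(t)-(e^{Ct}y_N+N^{-1/2}Y(t),0)-N^{-1}\iota e^{B_0t}w_N|\le\ell N^{-2/3}.
 \label{xw}
\end{gather}
\end{prop}

\begin{proof}
Let $X^*$ be constructed as in \eqref{rep}, but with the rates for $J\in\JJ_2$
replaced by $\bar g^J(0)X^*_{i(J)}$. Its second component is a copy of $Z$,
independent of $(p^J,b^J)_{J\in\JJ_1}$. Condition on these latter processes. Then
$X_N$ and $X^*$ are the same function of their respective point processes of
$\JJ_2$-jumps. In state $x$, these jumps have intensities
$\mu^J=N\bar g^J(x)x_{i(J)}$ and $\mu_*^J=N\bar g^J(0)x_{i(J)}$.

Stop both processes at the first time $\tau$ at which $|x\ut|>K\rho$ or
$|x|>K(\rho+\delta)$. Use the likelihood formula for point processes (Jacod 1975)
and the inequality $a\log a-a+1\le(a-1)^2$. The relative entropy of the first
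stopped law on $[0,s]$ with respect to the second is then at most
\[
 \ex\int_0^{s\wedge\tau}\sum_{J\in\JJ_2}\frac{(\mu^J-\mu_*^J)^2}{\mu_*^J}\,dt
 \le K\int_0^sN\rho(\rho+\delta)^2\,dt\le Kn\rho(s)^2\to0.
\]
By Pinsker's inequality, the total variation distance between the stopped laws
tends to zero. By Lemma~\ref{stochbd}, $\pr[\tau\le s]$ can be made arbitrarily
small for $X_N$ by choice of $K$. A maximal coupling of the unstopped conditional
laws therefore has the required properties.

By Doob's inequality,
$\ex\sum_{j\le s+1}e^{-\beta j}\sup_{t\le j}|M_Z(t)|^2\le Kt_N$, and so
$|M_Z(t)|\le\ell e^{\beta t/2}$ for $t\le s$. Now
\[
 Z(t)-e^{B_0t}w_N=e^{B_0t}(I-P)Z_0+\int_0^te^{B_0(t-r)}(I-P)\,dM_Z
 -\int_t^se^{B_0(t-r)}P\,dM_Z,
\]
and \eqref{Zw} follows from \eqref{spec} on integrating by parts. This gives the
second component of \eqref{xw}.

For the first component, Lemma~\ref{stochbd} gives $|x_N|\le KN^{-1/3}$ on
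$[0,s]$. Hence $|R(x_N)|\le KN^{-2/3}$ and $|G^J(t)-g^J(0)t|\le\ell N^{-1/3}$,
and \eqref{kmt} yields
\begin{equation}\label{mM}
 |m_N(t)-N^{-1/2}(\mathcal M(t),0)|\le\ell N^{-2/3},\qquad t\le s.
\end{equation}
Substitute these bounds and \eqref{Zw} into \eqref{first}. Since
$\int_0^te^{C(t-r)}A(0)e^{B_0r}w_N\,dr$ is the first component of
$e^{Lt}(0,w_N)$, and since $|w_N|\le\ell$ by \eqref{Zw}, the result follows from
\eqref{iota}.
\end{proof}

With probability tending to $1$, either $Z(s)=0$ or $v^TZ(s)\ge n_N$. Thus
Theorem~\ref{main}(i) holds, however the coupling is continued.

\section{Matching the two processes}\label{match}

We now condition on the history up to time $s$. We suppose that $Nx_N\ut=Z$ on
$[0,s]$, that \eqref{Ybd}--\eqref{xw} hold on $[0,s]$, and that
$1/K\le v^Tw_N\le K$. Because $v^Tw_N=e^{-\beta s}v^TZ(s)$, this event differs
from $\{W>0\}$ by a set of arbitrarily small probability, if the constants are
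large. The estimates below are uniform over such histories. The construction
itself does not involve the constants; it is used whenever $Nx_N\ut(s)=Z(s)\ne0$
and $t_0$, defined next, is less than $\min\{0,T\}$. Otherwise, the processes are
continued independently.

We measure time from $\sigma:=\beta^{-1}\log(N/v^Tw_N)$, and write
\[
 t_0:=s-\sigma,\qquad x(t):=x_N(\sigma+t),\qquad z(t):=N^{-1}Z(\sigma+t).
\]
Then $e^{\beta t_0}\asymp\rho(s)$, and $e^{-\beta t_0}x(t_0)\to\hat u$ by
\eqref{xw} and \eqref{spec}. From time $t_0$, we represent $x$ and $z$ as in
\eqref{rep}, using new families $(p^J,b^J)$ and $(\tilde p^J,\tilde b^J)$. Their
martingale parts, started at $t_0$, are denoted by $m$ and $\tilde m$. The joint
law of the two families is chosen in Proposition~\ref{couple}.

Let $\hat\xi$ solve \eqref{ode} with $\hat\xi(t_0)=x(t_0)$, and let
$\hat z(t):=e^{B_0(t-t_0)}z(t_0)$. Define the non-random rates
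$\lambda^J:=g^J(\hat\xi)$, $J\in\JJ$, and
$\tilde\lambda^J:=\bar g^J(0)\hat z_{i(J)}$, $J\in\JJ_2$. By \eqref{Lbd} and
Lemma~\ref{phi}, for $J\in\JJ_2$,
\begin{equation}\label{rates}
 e^{-\beta t}\tilde\lambda^J(t)=\bar g^J(0)u_{i(J)}+o(1),\qquad
 e^{-\beta t}\lambda^J(t)=\bar g^J(0)u_{i(J)}+o(1)+O(e^{\beta t}),
\end{equation}
uniformly in $t\ge t_0$ and in $t_0\le t\le T+1$, respectively. Define the
Gaussian martingales
\[
 M(t):=\sum_{J\in\JJ}J\,b^J\Bigl(\int_{t_0}^t\lambda^J\Bigr),\qquad
 \widetilde M(t):=\sum_{J\in\JJ_2}J\ut\,\tilde b^J\Bigl(\int_{t_0}^t
 \tilde\lambda^J\Bigr),
\]
and the Gaussian vectors in $E$
\[
 \Gamma:=\int_{t_0}^Te^{-B_0r}P\,dM\ut,\qquad
 \tG:=\int_{t_0}^0e^{-B_0r}P\,d\widetilde M
      +\int_0^\infty e^{-B_0r}P_+\,d\widetilde M .
\]

\subsection{Gaussian approximation}

We need to replace the random clocks in \eqref{rep} by non-random ones. Near
$t_0$, the modulus of continuity in \eqref{kmt} just fails to be good enough for
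this. The second part of the following pathwise lemma does better, by using the
averaging that takes place in an integral.

\begin{lem}\label{clock}
Let $(p,b)$ satisfy \eqref{kmt}, and let $t_1\le Kt_N$. Let $G$ and $a$ be
absolutely continuous on $[t_0,t_1]$ and vanish at $t_0$, with
$0\le\dot G,\dot a\le Ke^{\beta t}$ and
$|\dot G-\dot a|\le\ell N^{-1/3}e^{\beta t}$. Put $\Theta:=p(G)-b(a)$.
\begin{itemize}
\item[\rm(a)] $|\Theta(t)|\le\ell N^{-1/6}e^{\beta t/2}$.
\item[\rm(b)] Suppose also that $\dot a$ is Lipschitz, with
$\dot a\ge e^{\beta t}/K$ and $|\ddot a|\le Ke^{\beta t}$, and that
$|\kappa|+|\dot\kappa|\le Ke^{-\beta t}$. Then
$|\int_{t_0}^{t_1}\kappa\Theta\,dt|\le\ell N^{-1/6}$.
\end{itemize}
\end{lem}

\begin{proof}
We have $|G-a|\le\ell N^{-1/3}e^{\beta t}$ and $e^{-\beta t_0}\le\ell N^{1/3}$,
so (a) follows from \eqref{kmt}. In (b), replacing $p$ by $b$ changes the
integral by at most $\ell N^{-1/2}e^{-\beta t_0}\le\ell N^{-1/6}$. Let
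$H(t):=\int_{a(t)}^{G(t)}b$. Since $|b|\le\ell e^{\beta t/2}$ on the range of
integration, $|H(t)|\le\ell N^{-1/3}e^{3\beta t/2}$. Now
\[
 \kappa\{b(G)-b(a)\}=(\kappa/\dot a)\dot H+\kappa\,(1-\dot G/\dot a)\,b(G).
\]
The last term is at most $\ell N^{-1/3}e^{-\beta t/2}$. The function
$\kappa/\dot a$ and its derivative are $O(e^{-2\beta t})$. After integrating the
first term by parts, all contributions are thus at most
$\ell N^{-1/3}e^{-\beta t_0/2}\le\ell N^{-1/6}$.
\end{proof}

For $\omega\in E$, write $w(\omega):=w_N+\sqrt N\,e^{-B_0\sigma}\omega$.

\begin{lem}\label{gauss}
{\rm(a)} For $t_0\le t\le T+1$, we have $|x(t)|\le Ke^{\beta t}$ and
\[
 |\sqrt N\,m(t)-M(t)|
 +\Bigl|\int_{t_0}^te^{L(t-r)}\,d(\sqrt N\,m-M)\Bigr|\le\ell N^{-1/6}.
\]
{\rm(b)} We have $|\sigma_N-\sigma|\le\ell N^{-1/3}$, and $\bW_N=w(\omega_N)$,
where $|\omega_N-\tG|\le\ell N^{-1/6}$.
\end{lem}

\begin{proof}
(a) Both $x$ and $\hat\xi$ are $O(e^{\beta t})$, by Lemmas \ref{stochbd} and
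\ref{phi}. Let $\eta(t):=\int_{t_0}^te^{L(t-r)}\,dm$. By \eqref{kmt}, the terms
of $m$ are at most $\ell N^{-1/2}$ for $J\in\JJ_1$, and at most
$\ell N^{-1/2}e^{\beta t/2}$ for $J\in\JJ_2$. Integrate by parts, using
\eqref{Lbd}. The former terms contribute at most $\ell N^{-1/2}$ to $\eta\ui$,
and nothing to $\eta\ut$. The latter contribute at most
$\ell N^{-1/2}e^{\beta t-\beta t_0/2}\le\ell N^{-1/3}e^{\beta t}$ to $\eta$.
Lemma~\ref{gron} now gives
\begin{equation}\label{crude}
 |x-\hat\xi|\le\ell N^{-1/3},\qquad
 |x\ut-\hat\xi\ut|\le\ell N^{-1/3}e^{\beta t}.
\end{equation}

Write $\sqrt N\,m-M=\sum_JJ\Theta^J$. By \eqref{crude} and \eqref{kmt},
$|\Theta^J|\le\ell N^{-1/6}$ for all $J$. After integrating by parts, it remains
to bound $\int_{t_0}^tLe^{L(t-r)}J\Theta^J(r)\,dr$. For $J\in\JJ_1$, the kernel
is bounded, and this is enough. For $J\in\JJ_2$, (A1) and \eqref{crude} give
\[
 |g^J(x)-\lambda^J|\le K(|x\ut-\hat\xi\ut|+e^{\beta r}|x-\hat\xi|)
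 \le\ell N^{-1/3}e^{\beta r}
\]
at time $r$. Also $|\dot\lambda^J|\le K|F(\hat\xi)|\le Ke^{\beta r}$. By
\eqref{rates}, there is a constant $t_2$ such that
$\lambda^J\ge e^{\beta r}/K$ on $[t_0,t_2]$. Apply Lemma~\ref{clock}(b) on
$[t_0,t\wedge t_2]$; on the rest of the range, the kernel is bounded.

(b) The conditional second moment of $W-v^Tw_N$ is at most $K/n$, which gives the
first claim. From \eqref{WN},
\[
 N^{-1/2}\omega_N=\int_{t_0}^0e^{-B_0r}P\,d\tilde m
 +\int_0^\infty e^{-B_0r}P_+\,d\tilde m
 +\int_0^{\sigma_N-\sigma}e^{-B_0r}P_0\,d\tilde m .
\]
The expected quadratic variations of $\sqrt N\tilde m$ and $\widetilde M$ grow at
rate $O(e^{\beta r})$. By Doob's inequality on
$[-\ell N^{-1/3},\ell N^{-1/3}]$, the last integral contributes at most
$\ell N^{-1/6}$ to $\omega_N$. Next, $e^{\beta r/2}\|e^{-B_0r}P_+\|$ decays
exponentially as $r\to\infty$. So, if $t_1$ is a large enough multiple of $t_N$,
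the integrals over $[t_1,\infty)$ in $\omega_N$ and $\tG$ have second moments at
most $1/N$.

On $[t_0,t_1]$, we have $|z|\le Ke^{\beta t}$, because $e^{-\beta t}v^Tz(t)$ is a
non-negative martingale starting at $1$. Then
$z-\hat z=\int_{t_0}^te^{B_0(t-r)}\,d\tilde m$ is at most
$\ell N^{-1/3}e^{\beta t}$, as in (a). Hence Lemma~\ref{clock} applies to each
term of $\sqrt N\tilde m-\widetilde M$. Integrate by parts, using part (b) of
that lemma on $[t_0,0]$, and part (a) on $[0,t_1]$ and for the boundary terms.
\end{proof}

Regard $\Lambda:=\Cov\tG$ as an operator on $E$, and write
$\|\omega\|_\Lambda:=|\Lambda^{-1/2}\omega|$. The next lemma shows, in
particular, that $\Lambda$ is always invertible.

\begin{lem}\label{cov}
For every linear functional $l$ on $E$,
\begin{equation}\label{varlow}
 \Var l(\tG)\ge K^{-1}\int_{t_0}^0e^{\beta r}\|l\circ e^{-B_0r}\|^2\,dr .
\end{equation}
The least eigenvalue of $\Lambda$ tends to infinity, and
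$\Lambda^{-1/2}(\Cov\Gamma)\Lambda^{-1/2}\to I$. For $\omega\in E$,
\begin{equation}\label{norms}
 K^{-1}\|\omega\|_\Lambda\le e^{-\beta t_0/2}|e^{B_0t_0}\omega|
 \le\ell\|\omega\|_\Lambda,\qquad
 |\omega|\le Ke^{-\beta t_0/2}\|\omega\|_\Lambda .
\end{equation}
\end{lem}

\begin{proof}
Since $B_0z=\sum_{J\in\JJ_2}J\ut\bar g^J(0)z_{i(J)}$, the span of the $J\ut$
contains the range of $B_0$. This range contains $E$, on which $B_0$ is
invertible. Hence the vectors $PJ\ut$ span $E$. The interval $[t_0,0]$
contributes
\[
 \sum_{J\in\JJ_2}\int_{t_0}^0\tilde\lambda^J(r)\,l(e^{-B_0r}PJ\ut)^2\,dr
\]
to $\Var l(\tG)$, and so \eqref{varlow} follows from \eqref{rates}.

If $l\ne0$, then $t\mapsto e^{-\beta t/2}\,l\circ e^{B_0t}$ is a non-zero
exponential polynomial whose exponents have non-negative real parts. It is
therefore not square integrable on $[0,\infty)$. So the integral in
\eqref{varlow} increases to infinity as $t_0\to-\infty$, and it does so uniformly
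on $\|l\|=1$, by compactness.

The variance of $l(\Gamma)$ has the same form, with $\lambda^J$ in place of
$\tilde\lambda^J$. Fix $t_*<\min\{0,T\}$. On $[t_0,t_*]$, we have
$\lambda^J/\tilde\lambda^J=1+o(1)+O(e^{\beta t_*})$. The times after $t_*$
contribute at most $K(t_*)\|l\|^2=o(\Var l(\tG))$ to either variance. Letting
$N\to\infty$ and then $t_*\to-\infty$, the ratio of the variances tends to $1$,
uniformly in $l\neq0$.

Finally, the covariance of $e^{-\beta t_0/2}e^{B_0t_0}\tG$ is at least $I/K$, by
the contribution of $[t_0,t_0+1]$ to \eqref{varlow}. It is at most $\ell I$, by
\eqref{spec} and the decay of $e^{\beta r/2}\|e^{-B_0r}P_+\|$. Also
$\ex|\tG|^2\le Ke^{-\beta t_0}$, by \eqref{Lbd}. These three bounds give
\eqref{norms}.
\end{proof}

\subsection{The coupling}

Enlarging the probability space, we can write
$M(t)=\sum_JJ\int_{t_0}^t\sqrt{\lambda^J}\,d\BB^J$. Here the $\BB^J$ are
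independent two-sided Brownian motions, each constructed from $b^J$ and
independent extra randomness. Let
\[
 M_0(t):=\sum_{J\in\JJ_1}J\int_{t_0}^t\sqrt{g^J(0)}\,d\BB^J,
\]
and continue $Y$ beyond time $s$ by using the increments of $M_0\ui$ in place of
those of $\mathcal M$. This does not change the law of $Y$. Define
\[
 \bar x(t):=\bigl(e^{C(\sigma+t)}(y_N-y)+N^{-1/2}Y(\sigma+t),\,0\bigr),\qquad
 \epsilon_N:=|y_N-y|+q_NN^{-1/2}.
\]
By \eqref{Ybd}, $|\bar x|\le K\epsilon_N\le K\delta$ on $[-\sigma,T+1]$. For
$\omega\in E$, put $\zeta^\omega(t):=\zeta_{w(\omega)}(\sigma+t)$, and define
\begin{align}
 \Delta(\omega)&:=\int_{t_0}^Te^{-\beta r}v^T
   \{B(\zeta^\omega+\bar x)-B(\zeta^\omega)\}(\zeta^\omega)\ut\,dr,\label{Delta}\\
 \Psi(\omega)&:=\sqrt N\,\bigl\{e^{-B_0t_0}P\bigl((\zeta^\omega)\ut(t_0)-z(t_0)
   \bigr)-\Delta(\omega)u\bigr\}.\label{Psi}
\end{align}
The quantity $\Delta$ is the accumulated effect of the residents' fluctuations on
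the growth of the invaders. We shall see in Section~\ref{growth} that
$\Psi(\omega)$ is the value of $\Gamma$ that makes $x$ follow $\zeta^\omega$.

\begin{prop}\label{couple}
The two families of driving processes can be coupled so that
$\pr[\Gamma=\Psi(\tG)]\to1$.
\end{prop}

\begin{proof}
Condition also on $Y$, with $|\bar x|\le K\delta$. We first show that $\Psi$ is
close to the identity in $C^1$, in the norm $\|\cdot\|_\Lambda$, on any ball
$\|\omega\|_\Lambda\le K$.

On such a ball, \eqref{norms} gives $|e^{B_0s}(w(\omega)-w_N)|\le\ell\sqrt n$.
Hence $|v^T(w(\omega)-w_N)|\le\ell n^{-1/2}$ and, by \eqref{spec},
\begin{equation}\label{ww}
 |e^{B_0t}(w(\omega)-w_N)|\le\ell e^{\beta t/2},\qquad0\le t\le s.
\end{equation}
So Lemma~\ref{zeta} applies to $w(\omega)$. Combining \eqref{z1}, \eqref{xw} and
\eqref{ww},
\begin{equation}\label{early}
 |x(t)-\zeta^\omega(t)-\bar x(t)|\le\ell N^{-2/3},\qquad-\sigma\le t\le t_0 .
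\end{equation}
It then follows from Lemma~\ref{phi} that
\begin{equation}\label{zphi}
 \zeta^\omega(t)=\phi(t)+o(e^{\beta t}),\qquad\text{uniformly on }[t_0,T+1].
\end{equation}

Let $\partial$ denote the derivative with respect to $\omega$ in a direction
$\omega'\in E$, and put $\nu:=e^{-\beta t_0/2}|e^{B_0t_0}\omega'|$. By \eqref{z3}
and linearity,
\begin{equation}\label{d0}
 |\partial\zeta^\omega(t_0)-N^{-1/2}\iota e^{B_0t_0}\omega'|
 \le\ell\nu\delta e^{\beta t_0}.
\end{equation}
Apply Lemma~\ref{gron} to the variational equation, with
$\eta(t)=e^{L(t-t_0)}\partial\zeta^\omega(t_0)$. In view of \eqref{intE}, this
gives
\begin{equation}\label{d1}
 |\partial\zeta^\omega(t)|\le KN^{-1/2}|e^{B_0t}\omega'|
 +Ke^{\beta t}(N^{-1/2}|\omega'|+\ell\nu\delta),\qquad t_0\le t\le T+1.
\end{equation}
Now suppose that $\|\omega'\|_\Lambda\le1$. Then $\nu\le\ell$ and
$N^{-1/2}|\omega'|\le Kn^{-1/2}$, by \eqref{norms}. From \eqref{d1}, \eqref{intE}
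and \eqref{Lbd},
\[
 \int_{t_0}^T|\partial\zeta^\omega|\,dr\le Kn^{-1/2},\qquad
 \sup_{t_0\le r\le T}e^{-\beta r}|\partial\zeta^\omega(r)|\le\ell n^{-1/2}.
\]
Differentiating \eqref{Delta}, and using the uniform continuity of $DB$, we
obtain
\[
 |\partial\Delta|\le K\sup_r\|DB(\zeta^\omega+\bar x)-DB(\zeta^\omega)\|
 \int_{t_0}^T|\partial\zeta^\omega|\,dr
 +K\delta\int_{t_0}^Te^{-\beta r}|\partial\zeta^\omega|\,dr=o(n^{-1/2}).
\]
Also $|\Delta|\le\ell\delta$, directly from \eqref{Delta}. Since
$Pz(t_0)=N^{-1}e^{B_0s}w_N$,
\[
 \Psi(\omega)-\omega=\sqrt N\,e^{-B_0t_0}\Bigl\{P\bigl(\zeta_{w(\omega)}\ut(s)
 -N^{-1}e^{B_0s}w(\omega)\bigr)-e^{\beta t_0}\Delta(\omega)u\Bigr\}.
\]
By \eqref{norms}, $\|\sqrt Ne^{-B_0t_0}a\|_\Lambda\le K\sqrt n\,|a|/\rho(s)$ for
$a\in E$. Hence \eqref{z2} and \eqref{d0} give
\[
 \|\Psi(\omega)-\omega\|_\Lambda\le K\sqrt n\,(\rho(s)+\ell\delta)\to0,\qquad
 \|\partial\Psi(\omega)-\omega'\|_\Lambda\le
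 K\sqrt n\,(\ell\delta+|\partial\Delta|)\to0 .
\]

Thus $\Lambda^{-1/2}\circ\Psi\circ\Lambda^{1/2}$ tends to the identity in $C^1$
on every Euclidean ball. For large $N$, it is injective on the ball, and its
image contains any given smaller concentric ball. By the change of variables
formula, the law of $\Lambda^{-1/2}\Psi(\tG)$ therefore converges in total
variation to the standard normal law on $E$, if $\tG$ is independent of $Y$. By
Lemma~\ref{cov}, so does the law of $\Lambda^{-1/2}\Gamma$.

The coupling is now made as follows. Sample $Y$ and $\tG$ independently. Given
$Y$, couple a vector with the law of $\Gamma$ maximally to $\Psi(\tG)$, and call
it $\Gamma$. It is independent of $Y$, as it must be, since $\Gamma$ involves
only the noise for $J\in\JJ_2$, and $Y$ only that for $J\in\JJ_1$. Finally,
sample the driving processes of $x$ from their conditional law given
$(Y,\Gamma)$, and those of $z$ from their conditional law given $\tG$.
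\end{proof}

\section{Intermediate growth}\label{growth}

We work on the event $\Gamma=\Psi(\tG)$, and note that $\|\tG\|_\Lambda\le K$ in
probability. Write
\[
 \zeta:=\zeta^{\tG},\qquad f:=x-\zeta-\bar x,\qquad
 S:=R(\zeta+\bar x)-R(\zeta),\qquad M_*:=M-M_0,
\]
with $S$ and $M_*$ set equal to zero before $t_0$. For a function $h$ on
$(-\infty,T+1]$, let $|h|_a:=\sup_te^{-at}|h(t)|$. As in the Lyapunov--Perron
construction of invariant manifolds, we integrate the slow directions forwards
in time and the fast directions backwards, defining
\begin{align*}
 \KK h(t)&:=\int_{-\infty}^te^{L(t-r)}(I-\Pi)\,dh(r)
            -\int_t^Te^{L(t-r)}\Pi\,dh(r),\\
 \KK_1h(t)&:=\int_{-\infty}^te^{L(t-r)}(I-\Pi_1)h(r)\,dr
            -\int_t^Te^{L(t-r)}\Pi_1h(r)\,dr .
\end{align*}
The integrals in $\KK$ are defined by integration by parts. By \eqref{spec} and
the remark following it,
\begin{equation}\label{Kbd}
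 |\KK h|_\alpha\le K|h|_\alpha,\qquad
 |\KK_1h|_{\alpha_1}\le K|h|_{\alpha_1}.
\end{equation}

\begin{prop}\label{upper}
On $[-\sigma,T+1]$, we have $|x-\zeta|\le K\epsilon_N$ and
$|\zeta-\zeta_{\bW_N}(\sigma+\cdot)|\le\ell N^{-7/12}$.
\end{prop}

\begin{proof}
For $t\ge t_0$, we have $d\bar x=L\bar x\,dt+N^{-1/2}dM_0$. Hence
\begin{equation}\label{feq}
 f(t)=\eta(t)+\int_{t_0}^te^{L(t-r)}\{R(x)-R(\zeta+\bar x)\}\,dr,
\end{equation}
where, by Lemma~\ref{gauss}(a),
\[
 \eta(t)=e^{L(t-t_0)}f(t_0)+N^{-1/2}\int_{t_0}^te^{L(t-r)}\,dM_*
 +\int_{t_0}^te^{L(t-r)}S\,dr+O(\ell N^{-2/3}).
\]
The equation $\Gamma=\Psi(\tG)$ says that
$e^{-B_0t_0}Pf\ut(t_0)=-N^{-1/2}\Gamma-\Delta(\tG)u$. Now $M_*\ut=M\ut$, and
$\Delta(\tG)=\int_{t_0}^Te^{-\beta r}v^TS\ut\,dr$ by \eqref{Rbd}. Applying
$e^{Lt}\iota$ to both sides thus gives
\[
 e^{L(t-t_0)}\Pi f(t_0)=-N^{-1/2}\int_{t_0}^Te^{L(t-r)}\Pi\,dM_*
 -\int_{t_0}^Te^{L(t-r)}\Pi_1S\,dr .
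\]
By \eqref{early} and \eqref{spec},
$|e^{L(t-t_0)}(I-\Pi)f(t_0)|\le\ell N^{-2/3+\alpha/(3\beta)}$. Since
$\alpha<\beta/2$, there is therefore a $c_0>0$ such that
\begin{equation}\label{eta}
 \eta=N^{-1/2}\KK M_*+\KK_1S+O(N^{-1/2-c_0})\qquad\text{on }[t_0,T+1].
\end{equation}

The integrands of $M_*$ satisfy
\[
 \Bigl(\sqrt{\lambda^J(t)}-\sqrt{g^J(0)}\Bigr)^2\le|\lambda^J(t)-g^J(0)|
 \le Ke^{\beta t}.
\]
By Doob's inequality,
$\ex|M_*|_\alpha^2\le K\sum_{j\le T+2}e^{(\beta-2\alpha)j}\le K$. Also
$|S(t)|\le K\epsilon_Ne^{\beta t}$, by \eqref{Rbd}. So \eqref{Kbd} and
\eqref{eta} give $\sup|\eta|+\int|\eta|\le K\epsilon_N$ on $[t_0,T+1]$. Both $x$
and $\zeta+\bar x$ are $O(e^{\beta t})$ there, and Lemma~\ref{gron} yields
$|f|\le K\epsilon_N$. Together with \eqref{early}, this proves the first claim.

For the second, recall that $\zeta_{\bW_N}(\sigma+\cdot)=\zeta^{\omega_N}$. By
Lemmas \ref{gauss}(b) and \ref{cov}, the segment from $\tG$ to $\omega_N$ lies in
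a ball $\|\omega\|_\Lambda\le K$. For $t\le t_0$, use \eqref{early} at its two
ends. For $t\ge t_0$, integrate \eqref{d1} along it, with $\omega'=\omega_N-\tG$.
Here $\nu\le\ell|\omega'|\le\ell N^{-1/6}$ by \eqref{spec}, so that the difference
is at most $\ell N^{-1/6}(N^{-1/2}+\delta)\le\ell N^{-7/12}$.
\end{proof}

Taking $y=y_N$, and recalling that $\sigma_N-\sigma\to0$ in probability, we obtain
the upper bound in Theorem~\ref{main}(ii). Note also that, for either choice of
$y$, \eqref{zphi} and \eqref{z1} show $x_N$ and $\zeta_{\bW_N}$ to be uniformly
within $o_P(1)$ of $\phi(\cdot-\sigma_N)$. This justifies the truncation made in
Section~\ref{det}.

\begin{proof}[Proof of Theorem~\ref{main}{\rm(iii)}]
Take $y=y_N$. In the quiet and damped cases, define
\begin{align*}
 Y_\infty(t)&:=\sum_{J\in\JJ_1}\int_{-\infty}^te^{C(t-r)}J\ui\sqrt{g^J(0)}
    \,d\BB^J(r),\\
 M_\infty(t)&:=\sum_{J\in\JJ}J\int_{-\infty}^t
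    \Bigl\{\sqrt{g^J(\phi(r))}-\sqrt{g^J(0)}\Bigr\}\,d\BB^J(r).
\end{align*}
In the undamped case, define $M_\infty:=0$ and $Y_\infty(t):=e^{Ct}\Xi_N$, where
$\Xi_N:=QY(\sigma)/q_N$. Write $\bar Y:=(Y_\infty,0)$, and set
\begin{equation}\label{Udef}
\begin{split}
 U&:=\bar Y+V,\qquad\text{where}\\
 V(t)&=\KK M_\infty(t)+\KK_1\{DR(\phi)\bar Y\}(t)
 +\int_{-\infty}^te^{L(t-r)}DR(\phi(r))V(r)\,dr .
\end{split}
\end{equation}
Since $\|DR(\phi(r))\|\le Ke^{\beta r}$, the last operator is a contraction for
$|\cdot|_\alpha$ on some half line $(-\infty,t_*]$. Beyond $t_*$, we have an
ordinary linear Volterra equation. So there is a unique solution with
$|V|_\alpha<\infty$, and it is linear in $(M_\infty,Y_\infty)$. Taking
differentials shows that $U$ satisfies the equations stated in the theorem.

In the quiet and damped cases, $U$ is thus centred Gaussian, with a law that does
not depend on $N$ or on the history up to time $s$, and it is non-zero by
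\eqref{Usde}. In the undamped case, $Y$ is independent of $Z|_{[0,s]}$. Given the
latter, $\Xi_N$ is therefore centred Gaussian, with covariance tending to
$\lim_{t\to\infty}(\beta t)^{-1}\Cov Y(t)\ne0$. The process in the theorem is then
\eqref{Udef} with $\Xi_N$ replaced by a vector with the limiting law; it is
non-zero because $V(t)\to0$ as $t\to-\infty$. Now $W-v^Tw_N\to0$ and
$\sigma_N-\sigma\to0$ in probability. In view of Proposition~\ref{upper}, it is
thus enough to show that $(\sqrt N/q_N')(x-\zeta)-U\to0$ in probability, uniformly
on compact subsets of $(-\infty,T+1]$.

Let $\bar X:=(\sqrt N/q'_N)\bar x$ on $[t_0,T+1]$, and $\bar X:=0$ before $t_0$.
We claim that, for every $a>0$,
\begin{equation}\label{inputs}
 |\bar X-\bar Y|_{-a}\to0,\qquad|M_*/q_N'-M_\infty|_\alpha\to0
\end{equation}
in probability. In the quiet and damped cases,
$Y(\sigma+t)-Y_\infty(t)=e^{C(t-t_0)}(I-Q)\{Y(s)-Y_\infty(t_0)\}$ for $t\ge t_0$,
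and $Y_\infty$ is stationary; this gives the first limit. The integrands of $M_*$
converge pointwise to those of $M_\infty$, by Lemma~\ref{phi}, and are bounded by
$Ke^{\beta t/2}$. So the second limit follows from Doob's inequality and dominated
convergence. In the undamped case, $q_N'\to\infty$, which gives the second limit.
The first holds because
\[
 Y(\sigma+t)-e^{Ct}QY(\sigma)=(I-Q)Y(\sigma+t)+\int_0^te^{C(t-r)}Q\,dM_0\ui,
\]
whose supremum over $[j,j+1]$ has second moment $O(1+|j|)$, given $Z|_{[0,s]}$.

By the mean value theorem, $S=H_1\bar x$ and $R(x)-R(\zeta+\bar x)=H_2f$, for
matrices with $\|H_i(t)\|\le Ke^{\beta t}$, which we set to zero before $t_0$. By
\eqref{zphi} and Proposition~\ref{upper}, $H_i\to DR(\phi)$ locally uniformly, and
hence in $|\cdot|_a$ for every $a<\beta$, in probability. With \eqref{inputs}, this
gives $|H_1\bar X-DR(\phi)\bar Y|_{\alpha_1}\to0$. From \eqref{feq}, \eqref{eta}
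and \eqref{Udef}, the function $f':=(\sqrt N/q_N')f-V$ satisfies
$f'=\eta'+\int_{t_0}^te^{L(t-r)}H_2f'\,dr$ on $[t_0,T+1]$, where
\begin{align*}
 \eta'={}&\KK(M_*/q_N'-M_\infty)+\KK_1\{H_1\bar X-DR(\phi)\bar Y\}\\
 &+\int_{-\infty}^te^{L(t-r)}\{H_2-DR(\phi)\}V\,dr+O(N^{-c_0}).
\end{align*}
The first three terms tend to zero in $|\cdot|_\alpha$, so that
$\sup|\eta'|+\int|\eta'|\to0$ on $[t_0,T+1]$. By Lemma~\ref{gron}, $f'\to0$
uniformly, in probability. Since
$(\sqrt N/q_N')(x-\zeta)-U=f'+\bar X-\bar Y$, the proof is complete.
\end{proof}

\section{Lower bounds and the best delay}\label{lower}

We use an elementary fact. If a Gaussian vector $\Xi$ of fixed dimension has total
variance $\varsigma^2$, then $\pr[|\Xi|\le\varepsilon\varsigma]\le K\varepsilon$,
whatever its mean. The following lemma completes the proof of Theorem~\ref{main}.

\begin{lem}\label{anysol}
For either choice of $y$, and for any fixed $T'\le T$,
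\[
 q_NN^{-1/2}\le K\inf_\xi\sup_{0\le t\le\sigma_N+T'}|x_N(t)-\xi(t)|.
\]
\end{lem}

\begin{proof}
Let $\DD$ be the supremum for a solution $\xi$; we may assume that
$\DD\le\delta$. The lower bounds that we give do not depend on $\xi$. Since $F$ is
Lipschitz, \eqref{rep} implies that
\begin{equation}\label{incr}
 |m_N(t+1)-m_N(t)|\le K\DD,\qquad0\le t\le\sigma_N+T'-1 .
\end{equation}
Take $t=\sigma+t_*$, for a large negative constant $t_*$. By Lemma~\ref{gauss}(a)
and \eqref{rates}, $\sqrt N$ times this increment is within $o_P(1)$ of a Gaussian
vector whose total variance is bounded below. Hence $N^{-1/2}\le K\DD$, which
settles the quiet case.

In the damped case, the increments $\mathcal M(j+1)-\mathcal M(j)$,
$0\le j\le s-1$, are independent, identically distributed, non-zero Gaussian
vectors. The largest of them is at least $\sqrt{\log s}/K$ in norm, and the result
follows from \eqref{mM} and \eqref{incr}.

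In the undamped case, let $\Pi_c$ be the spectral projection of $L$ for the
eigenvalues on the imaginary axis, so that $\Pi_c(a,0)=(Qa,0)$. On $[0,t_N/4]$, we
have $|\xi|\le|x_N|+\DD\le K\delta$ and $\|e^{Lt}\Pi_c\|\le\ell$, whence
$\Pi_c\xi(t)=e^{Lt}\Pi_c\xi(0)+O(\ell\delta^2)$. Put $h:=t_N/(4d)$, and let
$\pi_0,\dots,\pi_{j_0}$ be the coefficients of the characteristic polynomial of
$e^{Lh}$ on the range of $\Pi_c$. Here $1\le j_0\le d$ and $\pi_{j_0}=1$, and
$|\pi_j|\le2^d$ because the roots have modulus $1$. By the Cayley--Hamilton theorem
and \eqref{xw},
\[
 \sum_j\pi_j\Pi_c\xi(jh)=O(\ell\delta^2),\qquad
 \sum_j\pi_j\Pi_cx_N(jh)=N^{-1/2}\sum_j\pi_j(QY(jh),0)+O(\ell N^{-2/3}).
\]
The last sum is Gaussian. It contains the term
$Q\{Y(j_0h)-e^{Ch}Y((j_0-1)h)\}$, which is independent of the remainder and has
total variance at least $h/K$. Hence $N^{-1/2}\sqrt h\le K\DD$.
\end{proof}

The error made by using only a delay is governed by the vector
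\[
 \VV:=N^{-1}e^{B_0\sigma_N}\bW_N,
\]
which satisfies $v^T\VV=1$.

\begin{lem}\label{Vsize}
If $\beta'<\beta/2$, then $\VV=u$. Otherwise, $|\VV-u|\asymp_Pr_N$.
\end{lem}

\begin{proof}
If $\beta'<\beta/2$, then $E$ is spanned by $u$. In general,
\[
 \VV-u=N^{-1}e^{B_0\sigma_N}(\bW_+-Wu)+N^{-1}P_0Z(\sigma_N).
\]
The first term vanishes unless $\beta'>\beta/2$, and is then $O_P(r_N)$. If
$P_0\neq0$, let $k_0$ be the size of the largest Jordan block with real part
$\beta/2$. Writing
\[
 P_0Z(t)=e^{B_0t}P_0Z_0+\int_0^te^{B_0(t-r)}P_0\,dM_Z
\]
gives $\ex|P_0Z(t)|^2\le Ke^{\beta t}(1+t)^{2k_0-1}$. Apply Doob's inequality to
the martingale $e^{B_0(t_N-t)}P_0Z(t)$, $t\le t_N+K$. Since $|\sigma_N-t_N|\le K$,
the second term is $O_P(N^{-1/2}t_N^{k_0-1/2})=O_P(r_N)$.

For the lower bound, take an eigenvalue $\lambda_*$ with real part $\beta'$ and
with a Jordan block of size $k$. Choose a complex linear functional $l$ on $E$
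such that $l\circ(B_0-\lambda_*)^k=0$ and
$l_1:=l\circ(B_0-\lambda_*)^{k-1}\ne0$. Then $l(u)=0$.

Suppose that $\beta'=\beta/2$. We have
$e^{B_0(\sigma-\sigma_N)}\VV=a_N+N^{-1/2}\omega_N$, where $a_N$ is determined by
the history up to time $s$. Hence, by Lemma~\ref{gauss}(b),
\[
 K\sqrt N\,|\VV-u|\ge|\sqrt N\,l(a_N)+l(\tG)|-\ell N^{-1/6}.
\]
Applying \eqref{varlow} to the real and imaginary parts of $l$ gives
$\ex|l(\tG)|^2\ge|t_0|^{2k-1}/K$, and the lower bound follows.

Suppose that $\beta'>\beta/2$. Then $l\circ P_0=0$, and
\[
 l(\VV-u)=N^{-1}e^{\lambda_*\sigma_N}\sigma_N^{k-1}
 \{l_1(\bW_+)/(k-1)!+o_P(1)\}.
\]
It thus suffices to show that $l_1(\bW_+)\ne0$ a.s.\ on $\{W>0\}$. Now
\[
 l_1(\bW_+)=l_1(w_N)+\sqrt Ne^{-\lambda_*\sigma}\{l_1(\tG)+o_P(1)\},
\]
and, given the history, the variance of $l_1(\tG)$ tends to infinity, by
Lemma~\ref{cov}. So $\pr[l_1(\bW_+)=0,\,W>0]$ tends to zero as $N\to\infty$. Since
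it does not depend on $N$, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shift}]
Take $y=0$, so that $\epsilon_N=|y_N|+q_NN^{-1/2}$. For $|h|\le1$, put
\[
 f_h(t):=\zeta_{\bW_N}(\sigma_N+t)-\phi(t+h),\qquad a_h:=\VV-e^{\beta h}u .
\]
By \eqref{ww}, $|\bW_N|\le\ell$. Up to time $t_1:=-3t_N/4$, both terms of $f_h$ are
therefore at most $\ell N^{-3/4}$, by Lemmas \ref{apriori} and \ref{phi}. By
\eqref{linerr}, \eqref{iota} and Lemma~\ref{phi},
\begin{align*}
 \zeta_{\bW_N}(\sigma_N+t_1)&=\iota e^{B_0t_1}\VV+(O(\ell/N),0)+O(\ell N^{-3/2}),\\
 \phi(t_1+h)&=e^{\beta(t_1+h)}\hat u+O(N^{-3/2}).
\end{align*}
Both are $O(e^{\beta t_1})$, using \eqref{spec} and $|\bW_N|\le\ell$, and so the two
paths are $O(e^{\beta t})$ thereafter, by Lemma~\ref{apriori}. Apply
Lemma~\ref{gron} from time $t_1$, with
$\eta(t)=e^{L(t-t_1)}f_h(t_1)=\iota e^{B_0t}a_h+O(\ell N^{-3/4})$. In view of
\eqref{intE},
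\begin{equation}\label{fh}
 |f_h(t)-\iota e^{B_0t}a_h|\le Ke^{\beta t}|e^{B_0t}a_h|+\ell N^{-3/4},\qquad
 t_1\le t\le T.
\end{equation}
Taking $h=0$, Proposition~\ref{upper} and Lemma~\ref{Vsize} give
$e_N(\sigma_N)\le K(r_N+\epsilon_N)$.

For the lower bound, first let $\theta=\sigma_N-h$ with $|h|\le1$. Take $t\le T-1$
in \eqref{fh} to be a constant for which $Ke^{\beta t}\le1/2$. Since
$|\iota w|\ge|w|$, this gives $|a_h|\le K|f_h(t)|+\ell N^{-3/4}$. Now
$\VV-u=(I-uv^T)a_h$, and $|f_h(t)|\le e_N(\theta)+K\epsilon_N$ by
Proposition~\ref{upper}. Hence $r_N\le K(e_N(\theta)+\epsilon_N)$. Furthermore,
$q_NN^{-1/2}\le Ke_N(\theta)$ by Lemma~\ref{anysol}, and
$|y_N|\le e_N(\theta)+K/N$ by considering time $0$. Together, these show that
$r_N+\epsilon_N\le Ke_N(\theta)$, uniformly in $|h|\le1$.

Now let $h:=|\theta-\sigma_N|>1$. By the triangle inequality,
\[
 e_N(\theta)+e_N(\sigma_N)\ge
 \sup_{-\min\{\theta,\sigma_N\}\le t\le T}|\phi(t)-\phi(t-h)|.
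\]
If $h$ exceeds a large constant, take $t=T$, and use $\phi(T)\ne0$. Otherwise, take
$t$ to be a large negative constant, and use $\phi(t)\sim e^{\beta t}\hat u$. In
both cases the supremum is at least $1/K$, whereas $e_N(\sigma_N)\to0$ in
probability. This completes the proof.
\end{proof}

\appendix

\section{Proofs of the deterministic lemmas}\label{appA}

\begin{proof}[Proof of Lemma~\ref{gron}]
Let $I(t):=\int_{t_0}^t|f|$. By \eqref{Lbd},
$|f(t)-\eta(t)|\le Ke^{\beta t}I(t)$, so that $\dot I\le|\eta|+Ke^{\beta t}I$.
Since $e^{\beta t}$ is integrable over $(-\infty,T+1]$, Gronwall's inequality gives
$I(t)\le K\int_{t_0}^t|\eta|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{apriori}]
Let $\tau$ be the first time at which $K_0\int_0^t|x|=1/2$. For $t\le\tau$, we have
$|x\ut(t)|\le2\varrho e^{\beta t}$, and hence
\[
 \sup_{r\le t}|x(r)|\le\delta'+K\varrho e^{\beta t}+\tfrac12\sup_{r\le t}|x(r)|.
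\]
This gives both bounds up to $\tau$. If $\tau\le2t_N$, integrating the second
bound shows that $1\le K(\delta't_N+\varrho e^{\beta\tau})$. Since
$\delta't_N\to0$, it follows that $\varrho e^{\beta\tau}\ge1/K$, and the bounds
after $\tau$ are implied by $|x|\le K_0$.

For a solution $\xi$, variation of constants and \eqref{Rbd} give
\[
 e^{-\beta t}|\xi\ut(t)|\le K|\xi\ut(0)|
 +K\int_0^t|\xi(r)|\,e^{-\beta r}|\xi\ut(r)|\,dr,
\]
and the first integral condition follows by Gronwall's inequality. The second is
given by \eqref{first} without its martingale term. Finally, by \eqref{Lbd} and
\eqref{Rbd},
\[
 |\xi(t)-e^{Lt}\xi(0)|\le K\int_0^t\{|\xi|^2+e^{\beta(t-r)}|\xi|\,|\xi\ut|\}\,dr,
\]
which implies \eqref{linerr}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{phi}]
Consider the continuous functions on $(-\infty,t_*]$ with
$\sup_te^{-\beta t}|\phi(t)|\le2|\hat u|$. By \eqref{Rbd} and \eqref{Lbd}, the map
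\[
 \phi\mapsto e^{\beta t}\hat u+\int_{-\infty}^te^{L(t-r)}R(\phi(r))\,dr
\]
is a contraction of this set in the same weighted norm, if $t_*$ is negative
enough. Its fixed point solves \eqref{ode}, and satisfies the stated bound. If
$\xi$ is a solution that is $O(e^{\beta t})$ on $[t_0,T+1]$, then Lemma~\ref{gron}
gives
\[
 e^{-\beta t}|\xi(t)-\phi(t)|\le Ke^{-\beta t_0}|\xi(t_0)-\phi(t_0)|.
\]
Letting $t_0\to-\infty$ proves uniqueness. The same inequality proves the last
claim, since $\xi$ is then $O(e^{\beta t})$ by Lemma~\ref{apriori}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{zeta}]
Lemma~\ref{apriori} gives $|\zeta_w\ut|\le\ell\rho$ and
$|\zeta_w|\le\ell(\rho+\delta)$, and \eqref{z1} follows from \eqref{linerr} and
\eqref{iota}.

At times $t$ with $\rho(t)\le\delta$, we thus have
$|R\ut(\zeta_w)|\le\ell\delta\rho$. At the remaining times in $[0,s]$, we have
$|e^{B_0t}w|\le Ke^{\beta t}+\ell e^{\alpha_1t}\le Ke^{\beta t}$. Then \eqref{z1}
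gives $|\zeta_w|\le K\rho$, and so $|R\ut(\zeta_w)|\le K\rho^2$. The left side of
\eqref{z2} is therefore at most
\[
 K\rho(s)\int_0^s\frac{|R\ut(\zeta_w)|}{\rho}\,dt
 \le K\rho(s)\{\ell\delta+\rho(s)\}\le K\rho(s)^2 .
\]

For \eqref{z3}, note that $|e^{B_0t}w'|\le\ell e^{\beta t/2}$ on $[0,s]$, by
\eqref{spec}. The function $f:=\partial\zeta_w$ satisfies
$f=\eta+\int_0^te^{L(t-r)}\psi\,dr$, with $\psi:=DR(\zeta_w)f$ and
\[
 \eta(t):=e^{Lt}(0,w'/N)=N^{-1}\iota e^{B_0t}w'+O(\ell/N).
\]
Write $[f]:=|f|+\delta|f\ut|/\rho$ and $I(t):=\int_0^t[f]$. By \eqref{Rbd},
\[
 |\psi|\le\ell(\rho+\delta)[f],\qquad
 |\psi\ut|\le K(|\zeta_w\ut|\,|f|+|\zeta_w|\,|f\ut|)\le\ell\rho\,[f].
\]
So \eqref{Lbd} gives $|f\ut-\eta\ut|\le\ell\rho I$ and
$|f-\eta|\le\ell(\rho+\delta)I$, whence
$\dot I\le[\eta]+\ell(\rho+\delta)I$. Since $\ell\int_0^s(\rho+\delta)\to0$,
\[
 I(s)\le2\int_0^s[\eta]\,dt
 \le\ell\int_0^s(N^{-1}e^{\beta t/2}+\delta e^{-\beta t/2})\,dt\le\ell\delta .
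\]
Thus $|f(s)-\eta(s)|\le\ell\delta\rho(s)$, and \eqref{z3} follows, because
$1/N\le\delta\rho(s)$.
\end{proof}

\section{Proof of Corollary~\ref{cor}}

(a) With probability tending to $1$, $\tau_{N*}\le s$. By \eqref{Zw} and
\eqref{ww}, $|v^TZ(t)-We^{\beta t}|\le\ell e^{\beta t/2}$ for $t\le s$. Since the
jumps of $Z$ are bounded,
$We^{\beta\tau_{N*}}=N^{7/12}\{1+O(\ell N^{-7/24})\}$, so that
\[
 \tau_{N*}-\sigma_N=-\tfrac5{12}t_N+O(\ell N^{-7/24}).
\]
The upper bound in Theorem~\ref{shift} extends to times up to $\sigma_N+T+1/2$ in
the truncated model, with the same proof. Hence, in the range of $t$ concerned,
\[
 |x_N(\tau_{N*}+t)-\phi(t-\tfrac5{12}t_N)|\le\ell N^{-7/24}+Kr_N .
\]
For the deterministic solution, \eqref{linerr} gives
$\xi_N(t_{N*})=e^{Lt_{N*}}\xi_N(0)+O(\ell\delta^2)$. Also
$e^{Lt_{N*}}\Pi_1\xi_N(0)=\delta\hat u=\phi(-\frac5{12}t_N)+O(\delta^2)$. Therefore
\begin{align*}
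 e^{Lt}\{\xi_N(t_{N*})-\phi(-\tfrac5{12}t_N)\}
 &=e^{L(t_{N*}+t)}(I-\Pi_1)\xi_N(0)+O(\ell\delta)\\
 &=O(\ell\delta+\ell N^{\beta'/\beta-1}).
\end{align*}
By Lemmas \ref{apriori} and \ref{gron}, the same bound holds for
$\xi_N(t_{N*}+t)-\phi(t-\frac5{12}t_N)$. Combining the two comparisons proves (a).

(b) The two processes agree up to time $s$. Afterwards, in the notation of
Section~\ref{match}, \eqref{crude} and Lemma~\ref{phi} give
$e^{-\beta t}x\ut(t)=u+o_P(1)+O(e^{\beta t})$. Also $e^{-\beta t}z(t)=u+o_P(1)$,
uniformly in $t\ge t_0$, because $e^{-\beta r}Z(r)\to Wu$ a.s. The claim follows,
since $\beta^{-1}\log n_N'-\sigma\to-\infty$. \qed

\end{document}
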